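\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\title{Round points for convex hypersurfaces of revolution\\ moving by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We let closed strictly convex hypersurfaces of revolution contract by an arbitrary increasing symmetric function $f$ of the principal curvatures, homogeneous of degree greater than one. We prove that all of them converge to round points if and only if $f(\lambda,1,\dots,1)\to\infty$ as $\lambda\to\infty$. We need no pinching of the data, no concavity of the speed and no restriction on the degree. We also show that uniformly pinched ancient solutions of revolution are spheres and that, even without symmetry, speeds such as $H^\alpha$ with $\alpha>1$ admit no smooth, closed, strictly convex ancient solution in a slab.
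\end{abstract}

\section{Introduction}

We consider closed strictly convex hypersurfaces of $\mathbb{R}^{n+1}$, $n\geq 2$, which contract with a speed $f$ depending on the principal curvatures and homogeneous of degree $\alpha>1$. The basic question about these flows is whether the solutions converge to a round point, that is, whether they shrink to a point and become spherical after rescaling. In this article we answer the question for hypersurfaces of revolution and for every parabolic speed. If $f(\lambda,1,\dots,1)$ is unbounded as $\lambda\to\infty$, then every such hypersurface converges to a round point. If it is bounded, then some of them become singular while still enclosing a ball. The positive result covers all powers of degree greater than one of the elementary symmetric functions $\sigma_k$ and of the norm of the second fundamental form, as well as speeds with no convexity or concavity property.

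In degree one, convergence to a round point was proved by Huisken \cite{Hu} for the mean curvature flow and by Andrews \cite{A1,A3} for wide classes of speeds. Concavity assumptions can be dropped for surfaces \cite{A5} and for hypersurfaces of revolution \cite{MMM}. In all these works the ratio of the principal curvatures is controlled by the maximum principle.

In higher degree, results for general convex data concern special speeds. They include the powers of the Gauss curvature \cite{A2,GN,AGN,BCD}, the speeds $H^\alpha$ with $\alpha\leq5$ for surfaces \cite{Sch}, and the speeds $\sigma_k$, treated very recently by Luo, Wei, Zhang and Zhou \cite{LWZZ} by means of a new entropy. Andrews and McCoy \cite{AMC} deal with arbitrary speeds, but require the initial curvatures to be nearly equal. The behaviour of unpinched data under general speeds is raised as an open problem in \cite{AMC,GLW}; for the powers of $\sigma_k$ see also \cite{AS} and \cite[Question 1]{LWW}.

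The problem has remained open even for hypersurfaces of revolution. These have an axial curvature $\lambda$ and a radial curvature $\mu$, and Andrews \cite{A5} has shown that the maximum of $\lambda/\mu$ can increase as soon as it exceeds $\frac{\alpha+1}{\alpha-1}$. Li, Wang and Wu \cite{LWW} obtained a round point for the speeds $\sigma_k^\beta$ with $\beta$ in a bounded interval; for $H^\alpha$ in $\mathbb{R}^4$ their result reaches $\alpha=3.64\ldots$ Risa and Sinestrari \cite{RS22}, in the course of their construction of ancient ovaloids, observed that the gradient terms in the evolution of the pinching have a favourable sign where $\lambda<\mu$, whatever the speed and its degree. They deduced convergence to a round point for data which satisfy $\lambda\leq\mu$ everywhere.

Our proof starts from this observation. Used locally, it bounds $\lambda/\mu$ from below on any strictly convex solution of revolution, which rules out a collapse to a segment and eventually gives $\lambda\geq(1-o(1))\mu$. It remains to prevent the solution from flattening. Here we abandon pinching and use a first order quantity, which compares the slope of the profile with that of a family of oblate ellipsoids. At a maximum point of this quantity the second derivatives of $f$ do not appear, and the remaining terms have the right sign for all $\alpha>1$.

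The comparison with ellipsoids works on one half of the hypersurface, provided that the equator stays on the appropriate side of their centre. This is automatic in the presence of a plane of symmetry. In general we show that the equator crosses a given plane only finitely often, by counting the intersections of the solution with its mirror image, a device due to Chen and Matano \cite{CM} for semilinear equations. The other half is then controlled by the estimate on $\lambda/\mu$ and by Aleksandrov reflection, in the form of \cite{CG}. Rotational symmetry is essential to this argument, and we make no claim about round points without it.

We conclude with two results on ancient solutions. The first states that an ancient solution of revolution with any uniform pinching is a sphere. Earlier rigidity theorems in degree greater than one, which do not assume symmetry, require either a strong pinching \cite{RS19} or self-similarity and an inverse concave speed \cite{GLW}. The second concerns pancakes, the closed convex ancient solutions confined to a slab. They exist for the mean curvature flow \cite{BLT} and for many other speeds of degree one \cite{LR}. We show that in higher degree there are no smooth strictly convex ones, symmetric or not, if the speed is positive at $(1,0,\dots,0)$.

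Section 2 contains our assumptions and the basic equations. Convergence to a round point is proved in Section 3, and the necessity of the growth condition in Section 4. Section 5 is devoted to ancient solutions.

\section{Preliminaries and notation}

We study the equation
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-f(\lambda_1,\dots,\lambda_n)\,\nu,
\end{equation}
where $\nu$ is the outer normal and $\lambda_i$ are the principal curvatures. By a \emph{solution} we always mean a smooth family of closed hypersurfaces $M_t$ with positive principal curvatures, and $K_t$ is the convex body bounded by $M_t$. The following assumptions hold throughout the paper.
\begin{description}
\item[(F1)] $f$ is smooth and symmetric on the positive cone of $\mathbb{R}^n$.
\item[(F2)] $\partial f/\partial\lambda_i>0$ for $i=1,\dots,n$.
\item[(F3)] $f$ is homogeneous of degree $\alpha>1$, and $f(1,\dots,1)=1$.
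\end{description}
By Euler's identity $f$ is positive. We set $\phi(q)=f(q,1,\dots,1)$ and consider the further condition
\begin{description}
\item[(G)] $\phi(q)\to\infty$ as $q\to\infty$.
\end{description}
It holds for the powers of $\sigma_k$, and fails for the powers of the harmonic mean curvature.

Let $s(\nu,t)$ be the support function of $K_t$ and $F(\nu,t)$ the speed, both regarded as functions on $(\mathbb{S}^n,g)$. The principal radii are the eigenvalues of $\mathfrak{r}=\nabla^2s+sg$, and \eqref{flow} is equivalent to the parabolic equation $s_t=-F$, see \cite{AMCZ}. Each initial hypersurface generates a unique maximal solution on an interval $[0,T)$. Symmetries are preserved, and the comparison principle holds. A sphere which disappears at time $T$ has radius
$$R(t)=\big((1+\alpha)(T-t)\big)^{\frac1{1+\alpha}},$$
so that $T<\infty$ for every solution. The equation is invariant under $(X,t)\mapsto(\Lambda X,\Lambda^{1+\alpha}t)$.

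The linearised operator is $\mathcal{L}v=A^{ij}(\nabla_i\nabla_jv+vg_{ij})$, where $A^{ij}=-\partial F/\partial\mathfrak{r}_{ij}$ is positive definite. It annihilates the linear functions of $\nu$, and
\begin{equation}\label{lin}
F_t=\mathcal{L}F,\qquad \mathcal{L}s=\alpha F .
\end{equation}
In particular $\min F$ is nondecreasing. We will also need the next estimate, which is Theorem 14 in \cite{AMCZ}.

\begin{Lem}\label{lower}
On any solution, and for $t_0<t$, we have
$$F(\nu,t)\geq\frac{s(\nu,t_0)-s(\nu,t)}{(1+\alpha)(t-t_0)}.$$
\end{Lem}
\begin{proof}
For $P\in K_{t_0}$, the function $s+(1+\alpha)(t-t_0)F-\langle P,\nu\rangle$ solves $v_t=\mathcal{L}v$ by \eqref{lin}. It is nonnegative at time $t_0$, hence afterwards. Now maximise over $P$.
\end{proof}

We write the points of $\mathbb{R}^{n+1}$ as $(y,z)\in\mathbb{R}^n\times\mathbb{R}$ and set $u=|y|$. A hypersurface is \emph{of revolution} if it is invariant under the action of $O(n)$ on $y$. Then $s$ depends only on the angle $\theta\in[0,\pi]$ between $\nu$ and the positive $z$-axis, and is smooth and even about $0$ and $\pi$. Primes denote derivatives in $\theta$, and time derivatives are taken at fixed $\theta$. The profile curve is
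$$u=s\sin\theta+s'\cos\theta,\qquad z=s\cos\theta-s'\sin\theta .$$
The axial curvature $\lambda$ and the radial curvature $\mu$, of multiplicity $n-1$, are the reciprocals of
$$\rho=s''+s,\qquad r=s+s'\cot\theta=\frac{u}{\sin\theta}.$$
We set $q=\lambda/\mu=r/\rho$, which equals one at the poles $\theta=0,\pi$. Then
\begin{gather}
u'=\rho\cos\theta,\qquad z'=-\rho\sin\theta,\qquad r'=(\rho-r)\cot\theta,\label{space}\\
\begin{aligned}
u_t&=-F\sin\theta-F'\cos\theta, & z_t&=-F\cos\theta+F'\sin\theta,\\
\rho_t&=-F''-F, & r_t&=-F-F'\cot\theta .
\end{aligned}\label{time}
\end{gather}
We denote by $z_+$, $z_-$ and $z_e$ the values of $z$ at $\theta=0$, $\pi$ and $\pi/2$. The axial length is $a=z_+-z_-$ and the equatorial radius is $b=u(\pi/2)$.

By homogeneity $F=r^{-\alpha}\phi(q)$. The function $\eta=\frac{q}{\alpha\phi}\frac{d\phi}{dq}$ takes values in $(0,1)$, by (F2) and Euler's identity. We have
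\begin{equation}\label{Fprime}
\frac{F'}{F}=\alpha\,\frac{q-1}{q}\cot\theta+\alpha\eta\,\frac{q'}{q},
\end{equation}
and, on functions of $\theta$,
$$\mathcal{L}v=A(v''+v)+B(v'\cot\theta+v),\qquad A=\alpha\eta F\lambda,\quad B=\alpha(1-\eta)F\mu .$$

To compare a solution with its reflection in the plane $z=0$, we use
$$D(\theta,t)=s(\theta,t)-s(\pi-\theta,t),\qquad 0\leq\theta\leq\pi/2 .$$
Since $D$ is the difference of two solutions, it satisfies a linear parabolic equation on the hemisphere,
\begin{equation}\label{Deq}
D_t=\tilde A(D''+D)+\tilde B(D'\cot\theta+D),\qquad D(\pi/2,t)=0 .
\end{equation}
The coefficients are obtained by averaging $A^{ij}$ along the segment between the two matrices of radii. They are smooth, positive and even in $\theta$, and $\tilde B=(n-1)\tilde A$ at $\theta=0$ because $f$ is symmetric. As $\cos\theta$ also solves \eqref{Deq}, an inequality $D\geq m\cos\theta$ with $m\in\mathbb{R}$ is preserved in time. Note that $D(0,t)=z_++z_-$ and $D'(\pi/2,t)=-2z_e$.

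The following identity is a special case of the computations in \cite{A5,LWW}.

\begin{Lem}\label{qeq}
At a point where $0<\theta<\pi$ and $q'=0$,
$$q_t=F\mu\Big[\alpha\eta\,q\,q''-(\alpha-1)q(q-1)+\alpha(q-1)\big((\alpha-1)q-\alpha-1\big)\cot^2\theta\Big].$$
\end{Lem}
\begin{proof}
By \eqref{time}, $q_t=q\mu\,[\,q(F''+F)-F-F'\cot\theta\,]$. Where $q'=0$, equation \eqref{Fprime} and its derivative give $qF'/F=\alpha(q-1)\cot\theta$ and
$$q\,\frac{F''}{F}=\alpha^2\frac{(q-1)^2}{q}\cot^2\theta-\alpha(q-1)(1+\cot^2\theta)+\alpha\eta\,q''.$$
The formula follows by substitution.
\end{proof}

\section{Evolution of convex hypersurfaces of revolution}

This section is devoted to our main result.

\begin{thm}\label{round}
Let $M_t$, $t\in[0,T)$, be a maximal solution of revolution of \eqref{flow}. Suppose either that {\rm (G)} holds, or that $\lambda/\mu$ is bounded on $[0,T)$. Then $M_t$ shrinks to a point $P$ as $t\to T$, and $R(t)^{-1}(M_t-P)$ converges in $C^\infty$ to the unit sphere centred at the origin.
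\end{thm}

We begin with the sign property found in \cite{RS22}. It does not require $\lambda\leq\mu$ on the whole hypersurface.

\begin{Lem}\label{ratio}
On a solution of revolution, $q_{\min}(t)=\min q(\cdot,t)\leq1$ satisfies
\begin{equation}\label{qmin}
\frac{d}{dt}\,q_{\min}\geq(\alpha-1)\min_{M_t}(F\mu)\;q_{\min}(1-q_{\min})
\end{equation}
for almost all $t$. In addition, if $0<\varepsilon<\frac2{\alpha-1}$, the inequality $q\leq1+\varepsilon$ is preserved.
\end{Lem}
\begin{proof}
An extremum of $q$ with value different from one is not at a pole, so Lemma \ref{qeq} applies there. At a minimum with $q<1$, the first and the last term in the bracket are nonnegative, which gives \eqref{qmin}. At a maximum with $1<q\leq\frac{\alpha+1}{\alpha-1}$, all three terms are nonpositive.
\end{proof}

Hence $q\geq c_0:=q_{\min}(0)>0$ for all times. A first consequence, by \eqref{space}, is that
\begin{equation}\label{notlong}
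a=\int_0^\pi\rho\sin\theta\,d\theta\leq\frac1{c_0}\int_0^\pi u\,d\theta\leq\frac{\pi b}{c_0}.
\end{equation}

Next we bound the speed from above by the method of Tso \cite{T}. In its usual form this method needs a structural condition on $f$, which may fail where $\lambda\gg\mu$. We avoid it by adding a weight depending on the distance from the axis.

\begin{Lem}\label{upper}
Consider a solution of revolution on $[t_0,t_1]$ with $q\geq c_0$. Suppose that, for some point of the axis, $K_t$ always contains the ball of radius $2\delta$ and is contained in the ball of radius $d$ centred there. Then $F\leq C\big(1+(t-t_0)^{-1}\big)$, where $C$ depends only on $\alpha,c_0,\delta,d$.
\end{Lem}
\begin{proof}
Take that point as origin, so that $\sigma=s-\delta\in[\delta,d]$ and $u,|s'|\leq d$. Let $\mathcal{P}v=v_t-Av''-Bv'\cot\theta$. By \eqref{lin},
$$\mathcal{P}F=(A+B)F,\qquad \mathcal{P}s=(A+B)s-(1+\alpha)F .$$
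Using \eqref{space}, \eqref{time} and $F'=-A\rho'-Br'$, we also find
\begin{align*}
\mathcal{P}\Big(\frac{u^2}2\Big)&=-Fr\sin^2\theta-\alpha(1-\eta)Fr\cos^2\theta-\alpha\eta F\rho\cos^2\theta+\alpha\eta Fu\sin\theta\\
&\leq-(1-\eta)Fr+\alpha\eta Fd .
\end{align*}
For a constant $N>0$, the function $\Phi=\log F-\log\sigma+Nu^2/2$ satisfies
$$\mathcal{P}\Phi=\frac{(1+\alpha)F-\delta(A+B)}{\sigma}+A\Big[\Big(\frac{F'}F\Big)^2-\Big(\frac{s'}\sigma\Big)^2\Big]+N\,\mathcal{P}\Big(\frac{u^2}2\Big).$$
At a spatial maximum of $\Phi$, possibly a pole, we have $\Phi_t\leq\mathcal{P}\Phi$ and $F'/F=s'/\sigma-Nu\rho\cos\theta$. Thus the square bracket is at most $N^2d^2\rho^2+2Nd^2\rho/\delta$, and
\begin{align*}
\frac{\Phi_t}{F}\leq\;&(1-\eta)\Big[\frac{1+\alpha}\delta-\frac{\alpha\delta\mu}d-\frac N\mu\Big]\\
&+\eta\Big[\frac{1+\alpha}\delta+\alpha\Big(Nd+\frac{2Nd^2}\delta+\frac{N^2d^2}\lambda\Big)-\frac{\alpha\delta\lambda}d\Big].
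\end{align*}
Since $\alpha\delta\mu/d+N/\mu\geq2\sqrt{\alpha\delta N/d}$, we can fix $N$ so that the first bracket is at most $-1$ for all $\mu>0$. The second bracket is at most $-1$ if $\lambda$ is large, and this holds if $F$ is large, because $F\leq(\lambda/c_0)^\alpha$. As $F$ and $e^\Phi$ are comparable, $m(t)=\max e^\Phi$ satisfies $dm/dt\leq-cm^2$ whenever it exceeds a fixed constant. The estimate follows.
\end{proof}

Bounds on the speed imply bounds on the radii. Indeed, by \eqref{space}, the maximum of $r$ is attained either on the equator or at an umbilical point, where $F=r^{-\alpha}$. Therefore
\begin{equation}\label{radii}
\Big(\frac{\phi(c_0)}{F}\Big)^{1/\alpha}\leq r\leq\max\big\{b,(\min F)^{-1/\alpha}\big\},\qquad \phi(q)=Fr^\alpha .
\end{equation}
Under (G), the last identity shows that $q$ is bounded wherever $Fr^\alpha$ is. This is the only use we make of (G). Higher regularity then follows from the symmetry, with no concavity assumption.

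\begin{Lem}\label{reg}
Suppose that $|s|\leq C$ and $C^{-1}\leq r,\rho\leq C$ on a solution of revolution defined on $[t_0,t_1)$. Then, for $t\geq t_0+\varepsilon$, the norm $\|s(\cdot,t)\|_{C^k(\mathbb{S}^n)}$ is bounded in terms of $n,f,C,\varepsilon,k$.
\end{Lem}
\begin{proof}
The equation $F_t=\mathcal{L}F$ is uniformly parabolic on $\mathbb{S}^n$. By the Krylov--Safonov estimate \cite[Chapter VII]{Li}, $\hat r=F^{-1/\alpha}$ is uniformly H\"older continuous for $t\geq t_0+\varepsilon/2$, with some exponent $\gamma\in(0,1)$ in space.

Fix such a time and consider $\theta\in(0,\pi/2)$; the other half is treated in the same way. Since $\phi(q)=(r/\hat r)^\alpha$, the ratio $q$ is an increasing Lipschitz function of $r/\hat r$, equal to one when $r=\hat r$. By \eqref{space}, $r'$ has the sign of $\hat r-r$. As $r(0)=\hat r(0)$, the value $r(\theta)$ lies between the minimum and the maximum of $\hat r$ on $[0,\theta]$. It follows that
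$$|r-\hat r|+|\rho-r|\leq C'\theta^\gamma,\qquad |r'|\leq C'\theta^{\gamma-1}.$$
Thus $r$ is bounded in $C^\gamma$, and so are $q$ and $\rho$. Since $\rho-r=O(\theta^\gamma)$ and $|\nabla(d\theta\otimes d\theta)|=O(\theta^{-1})$, the tensor $\mathfrak{r}=rg+(\rho-r)\,d\theta\otimes d\theta$ is bounded in $C^\gamma$ up to the pole.

Hence $s(\cdot,t)$ is bounded in $C^{2,\gamma}$. Since $s_t$ is bounded, interpolation shows that $\nabla^2s$ is H\"older continuous in time as well. Schauder estimates \cite[Chapter IV]{Li} give the higher derivatives.
\end{proof}

We claim that $K_T=\bigcap_{t<T}K_t$ has empty interior. Otherwise it would contain a ball centred on the axis. Then $F$ would be bounded above by Lemma \ref{upper}, and below by its initial minimum. By \eqref{radii} and Lemma \ref{reg}, the solution could be continued beyond $T$, a contradiction.

Being convex and of revolution, $K_T$ is therefore a segment of the axis or a disc orthogonal to it, possibly reduced to a point. In view of \eqref{notlong}, we have $a(t)\to0$ in either case. \emph{We translate the solution so that $K_T$ lies in the plane $z=0$.} The next two lemmas exclude a disc of positive radius.

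\begin{Lem}\label{sign}
There is $t_0<T$ such that $z_e$ does not change sign on $[t_0,T)$.
\end{Lem}
\begin{proof}
We use the following theorem of Chen and Pol\'a\v{c}ik \cite{CP}, see also \cite[Section 52]{QS}. Let $V$ be a smooth radial solution of $V_\tau=\Delta V+cV$ in the closed unit ball of $\mathbb{R}^n$, for $\tau$ in an open interval, with $c$ bounded. Suppose that $V=0$ on the boundary and that $V(\cdot,\tau)\not\equiv0$ for all $\tau$. Then the number of zeros of $V(\cdot,\tau)$ in the radial interval $[0,1]$ is finite and nonincreasing, and it drops across each time at which there is a multiple zero in $[0,1]$.

If $D$ vanishes identically at some time, then it does so afterwards, and $z_e=0$ from that time on. Otherwise, we introduce in \eqref{Deq} the variables
$$\zeta=\frac1{\ell(t)}\int_0^\theta\tilde A^{-1/2}d\theta,\qquad d\tau=\frac{dt}{\ell(t)^2},\qquad\text{where }\ \ell(t)=\int_0^{\pi/2}\tilde A^{-1/2}d\theta .$$
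Since $\tilde A,\tilde B$ are even and $\tilde B=(n-1)\tilde A$ at the pole, the equation becomes
$$D_\tau=D_{\zeta\zeta}+\Big(\frac{n-1}\zeta+\beta\Big)D_\zeta+c_1D,\qquad 0<\zeta<1,$$
with $\beta$ smooth and odd in $\zeta$, and $c_1$ smooth and even. Then $V=D\exp\big(\frac12\int_0^\zeta\beta\big)$ satisfies the hypotheses of the quoted theorem for $t\in(0,T')$, for every $T'<T$. Each zero of $z_e=-\frac12D'(\pi/2,t)$ gives a multiple zero of $V$ at $\zeta=1$. So the number of zeros of $z_e$ in $(T/2,T)$ is at most the number of zeros of $V$ at time $T/2$, which is finite.
\end{proof}

After a reflection, we may assume that $z_e\geq0$ on $[t_0,T)$. We now come to the comparison with ellipsoids. Set
$$\xi=r\cos\theta,\qquad Y=\frac{q-1}{\sin^2\theta}.$$
Both functions are smooth up to the poles. By \eqref{space},
\begin{equation}\label{xi}
uu'=-\xi z',\qquad \xi'=(1+Y)z',\qquad s'=(\xi-z)\sin\theta .
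\end{equation}
Thus $\xi-Qz$ vanishes on the ellipsoids $u^2+Qz^2=\mathrm{const}$, and the inequality $\xi\leq Qz$ on $[0,\pi/2]$ means that $u^2+Qz^2$ is nondecreasing from the equator to the upper pole.

\begin{Lem}\label{ell}
Suppose that $z_e\geq0$ on $[t_1,T)$, and let $Q(t)\geq1$ be a smooth function with
$$0\leq-\frac{dQ}{dt}\leq(\alpha-1)\min_{M_t}(F\mu)\;Q(Q-1).$$
If the inequality $\xi\leq Qz$ holds on $[0,\pi/2]$ at time $t_1$, then it holds there for all $t\in[t_1,T)$.
\end{Lem}
\begin{proof}
Let $w=\xi-Qz$. From \eqref{xi}, \eqref{time} and \eqref{Fprime} we obtain
\begin{align}
w'&=\rho\sin\theta\,(Q-1-Y),\label{w1}\\
w_t&=(Q-1)F\cos\theta-(\cos^2\theta+Q\sin^2\theta)\frac{F'}{\sin\theta}-\frac{dQ}{dt}\,z,\label{w2}\\
\frac{F'}{\sin\theta}&=\frac{\alpha F}{q}\Big[(1+2\eta)Y\cos\theta+\eta\,Y'\sin\theta\Big].\label{w3}
\end{align}
By continuity these identities also hold at the pole. It suffices to show that $w_t\leq0$ at a point where $w(\cdot,t)$ has a positive maximum over $[0,\pi/2]$. Such a point is not on the equator, where $w=-Qz_e\leq0$.

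If $\theta>0$ at the maximum, then $w'=0$ and $w''\leq0$, so that $Y=Q-1$ and $Y'\geq0$ by \eqref{w1}. If $\theta=0$, then $w''\leq0$ gives $Y\geq Q-1$. In both cases
$$q=\cos^2\theta+Q\sin^2\theta,\qquad Y\geq Q-1,\qquad Y'\sin\theta\geq0 .$$
We insert this in \eqref{w2} and \eqref{w3}, and use $\eta>0$, $\cos\theta=\mu\xi$ and $z<\xi/Q$. The result is
$$w_t\leq-(\alpha-1)(Q-1)F\cos\theta-\frac{dQ}{dt}\,z\leq\xi\Big[-(\alpha-1)(Q-1)F\mu-\frac1Q\frac{dQ}{dt}\Big]\leq0 .\qedhere$$
\end{proof}

Let $Q_0=1+\max|Y(\cdot,t_0)|$. Since $\xi=0$ on the equator, \eqref{xi} gives $\xi\leq Q_0(z-z_e)\leq Q_0z$ on $[0,\pi/2]$ at time $t_0$. By Lemma \ref{ell} with $Q\equiv Q_0$, the inequality $\xi\leq Q_0z$ persists. Integrating it, and recalling that $z_-\leq0$, we find
\begin{equation}\label{notflat}
b^2=2\int_{z_e}^{z_+}\xi\,dz\leq Q_0z_+^2\leq Q_0a^2\qquad\text{on }[t_0,T).
\end{equation}
Hence $b\to0$, and the solution shrinks to the origin. We can now prove estimates at the natural scale.

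\begin{Lem}\label{scale}
Consider a solution of revolution on $[t_0,T)$ which shrinks to the origin as $t\to T$ and satisfies $q\geq c_0$ and $b\leq C_0a$. If {\rm (G)} does not hold, assume also that $q\leq C_0$. Then there are constants $L,C,C_k$, depending only on $n,f,c_0,C_0$ and $k$, such that
$$C^{-1}R\leq s,r,\rho\leq CR,\qquad \|s/R\|_{C^k(\mathbb{S}^n)}\leq C_k$$
whenever $T-t\leq(T-t_0)/L$.
\end{Lem}
\begin{proof}
The constants $c,C,L$ have the stated dependence and may change during the proof. By \eqref{notlong}, $a$ and $b$ are comparable. The convex hull of the equator and the poles contains a ball of radius $cb$ centred on the axis. By comparison with spheres, $R(t)$ lies between the inradius and the circumradius of $K_t$. So all these lengths are comparable to $R(t)$.

We apply Lemma \ref{upper} on the interval $[t-(T-t),t]$, after rescaling by $R(t)^{-1}$. This gives $F\leq CR^{-\alpha}$, and then $r\geq cR$ by \eqref{radii}. For $\theta\in[\pi/4,3\pi/4]$ we also have $r\leq\sqrt2\,b$. In this range $Fr^\alpha$ is therefore bounded, hence so is $q$, and $\rho\geq cR$. By \eqref{space},
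\begin{equation}\label{eq}
z_+-z_e\geq cR,\qquad z_e-z_-\geq cR .
\end{equation}

We now show that the origin lies well inside $K_t$. For $\theta\in[0,\pi/2]$, let $(\bar u,\bar z)$ be the point of the profile with normal angle $\pi-\theta$. The point $(\bar u,z_e)$ belongs to $K_t$, so that
$$D(\theta,t)\geq(\bar u\sin\theta+z_e\cos\theta)-(\bar u\sin\theta-\bar z\cos\theta)\geq\big(z_e(t)+z_-(t)\big)\cos\theta .$$
This lower bound remains valid at all later times, while $D(0,\cdot)$ tends to zero at time $T$. Hence $z_e+z_-\leq0$, and \eqref{eq} gives $z_-\leq-cR$. In the same way $z_+\geq cR$. It follows that
$$s\geq\max\{z_+\cos\theta,\ z_-\cos\theta,\ b\sin\theta-a|\cos\theta|\}\geq cR .$$

Since $cR\leq s\leq CR$, there is a fixed $L'$ such that $s(\cdot,t')\geq s(\cdot,t)+R(t)$ when $T-t'=L'(T-t)$. Lemma \ref{lower} then yields $F\geq cR^{-\alpha}$. By \eqref{radii}, we have $r\leq CR$ and $q\leq C$ everywhere, so $\rho$ is also comparable to $R$. The derivative bounds follow from Lemma \ref{reg} by rescaling.
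\end{proof}

\begin{proof}[Proof of Theorem \ref{round} (conclusion)]
By \eqref{notflat}, Lemma \ref{scale} applies. In particular $(\alpha-1)F\mu\geq c/(T-t)$ on some interval $[t_1,T)$ with $t_1\geq t_0$. As $(T-t)^{-1}$ is not integrable, \eqref{qmin} implies that $q_{\min}\to1$. For the same reason, the solution of
$$\frac{dQ}{dt}=-\frac{c\,Q(Q-1)}{T-t},\qquad Q(t_1)=Q_0,$$
tends to one. By Lemma \ref{ell}, we have $\xi\leq Q(t)z$ at the upper pole for $t\geq t_1$.

Take any sequence $\Lambda_j\to0$ of positive numbers. By Lemma \ref{scale}, a subsequence of the functions $\Lambda_j^{-1}s(\theta,T+\Lambda_j^{1+\alpha}t)$ converges smoothly, locally in $t<0$, to a solution of revolution which shrinks to the origin at $t=0$. In the rest of the proof all quantities refer to this limit. It satisfies $Y\geq0$ everywhere and $\xi-z\leq0$ at $\theta=0$. By \eqref{xi}, $(\xi-z)'=Yz'\leq0$. Thus $\xi-z\leq0$ on the whole of $[0,\pi]$, that is, $s'\leq0$. In particular $D\geq0$.

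Suppose that $D\not\equiv0$ at some time. The strong maximum principle and Hopf's lemma on the hemisphere give $D\geq m\cos\theta$ at a later time, for some $m>0$. This inequality is preserved, contradicting $D(0,t)\to0$ as $t\to0$. Therefore $s(0,t)=s(\pi,t)$ for all $t$. Since $s$ is monotone in $\theta$, it is constant in $\theta$, and the limit is the sphere which shrinks to the origin at $t=0$. The sequence $\Lambda_j$ was arbitrary, so the original solution satisfies $s/R\to1$ in $C^\infty$.
\end{proof}

\section{Construction of singular solutions}

We now show that condition (G) cannot be weakened. The mechanism is the loss of smoothness discovered in \cite{AMCZ}. We give an argument which produces hypersurfaces of revolution and needs no regularity of $f$ on the boundary of the positive cone.

\begin{thm}\label{singular}
If {\rm (G)} fails, there is a maximal solution of revolution $M_t$, $t\in[0,T)$, which encloses a fixed ball for all $t$ and on which $\lambda/\mu$ is unbounded. Hence all solutions of revolution converge to round points if and only if {\rm (G)} holds.
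\end{thm}
\begin{proof}
Let $\phi_\infty=\sup\phi<\infty$. The solid cylinder $K=\{u\leq1,\ |z|\leq1\}$ has support function $s_0=\sin\theta+\cos\theta$ on $(0,\pi/2)$, with $\rho=0$ and $r=1/\sin\theta$. Formally, its initial speed is $G(\theta)=\phi_\infty\sin^\alpha\theta$.

Take smooth strictly convex bodies of revolution which contain $K$ in their interior and converge to $K$. Let $s_j$ be the support functions of the corresponding solutions and $T_j$ their maximal times, and set $e_j=2\max_{[0,\pi/2]}(s_j(\cdot,0)-s_0)\to0$. By comparison with the spheres of radius $d<1$ contained in $K$,
\begin{equation}\label{inner}
K^j_t\supset(1-d)K\qquad\text{for }t\leq\frac{d^{1+\alpha}}{1+\alpha},\ t<T_j .
\end{equation}

We claim that, for each $\theta_*\in(0,\pi/2)$ and $\varepsilon>0$, there is $t_*>0$ such that, for all large $j$,
\begin{equation}\label{expand}
|s_j(\theta_*,t)-s_0(\theta_*)+tG(\theta_*)|\leq\varepsilon t+e_j\qquad\text{for }t\leq t_*,\ t<T_j .
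\end{equation}
On the interval $|\theta-\theta_*|\leq\delta$ consider the barriers
\begin{align*}
\sigma^+&=s_0+e_j+\delta(\theta-\theta_*)^2-(G(\theta_*)-\varepsilon)t,\\
\sigma^-&=s_0-\delta(\theta-\theta_*)^2-(G(\theta_*)+\varepsilon)t .
\end{align*}
We have $\sigma^-<s_j<\sigma^+$ at $t=0$. The same holds at the endpoints for $t\leq t_*$, if $t_*\leq\delta$ is small depending on $\delta$. This follows from the monotonicity of $s_j$ in time and from \eqref{inner} with $d=\delta^3/2$.

Suppose that $e_j\leq\delta$ and that $s_j$ first touches one of the barriers at an interior point. There the values and the first derivatives in $\theta$ agree, so $r=1/\sin\theta_*+O(\delta)$. If the barrier is $\sigma^+$, then also $0<\rho\leq(\sigma^+)''+\sigma^+=O(\delta)$. For $\delta$ small this gives $F=r^{-\alpha}\phi(r/\rho)>G(\theta_*)-\varepsilon$. If the barrier is $\sigma^-$, then $F\leq\phi_\infty r^{-\alpha}<G(\theta_*)+\varepsilon$ for $\delta$ small. In either case the time derivative of $s_j-\sigma^\pm$ has the wrong sign for a first contact. This proves \eqref{expand}.

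For a function $v$ of $\theta$, set
$$\Delta_\omega v=v(\tfrac\pi4-\omega)+v(\tfrac\pi4+\omega)-2\cos\omega\;v(\tfrac\pi4).$$
Support functions are sublinear, so $\Delta_\omega s_j\geq0$, while $\Delta_\omega s_0=0$. On the other hand,
$$G''+G=\phi_\infty(\alpha-1)\sin^{\alpha-2}\theta\,(\alpha\cos^2\theta-\sin^2\theta)$$
is positive at $\pi/4$. Hence $k=\Delta_\omega G>0$ for some $\omega\in(0,\pi/4)$. We apply \eqref{expand} at the three angles with $\varepsilon=k/8$ and a common $t_*$, so small that \eqref{inner} holds up to time $t_*$ with $d=1/2$. If $T_j>t_*$, we obtain
$$0\leq\Delta_\omega s_j(\cdot,t_*)\leq-\tfrac12kt_*+4e_j,$$
which is false for large $j$. Therefore $T_j\leq t_*$ for large $j$, and the solution encloses $\frac12K$ throughout its existence. By Theorem \ref{round}, $\lambda/\mu$ is unbounded on it.
\end{proof}

\section{Rigidity of ancient solutions}

In this section $M_t$ is a maximal solution defined for $t\in(-\infty,0)$. Our first result is a consequence of Theorem \ref{round} and does not require (G). The ovaloids of \cite{RS22} show that the lower bound on $\lambda/\mu$ cannot be omitted.

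\begin{thm}\label{ancient}
An ancient solution of revolution on which $\lambda/\mu$ is bounded above and below by positive constants is a shrinking sphere. In particular, spheres are the only closed strictly convex hypersurfaces of revolution which shrink homothetically under \eqref{flow}.
\end{thm}
\begin{proof}
Let $c_0\leq q\leq C_0$. By Theorem \ref{round}, we may assume that $M_t$ shrinks to the origin. From \eqref{space} we have $u'/u=q^{-1}\cot\theta$, so that $u\geq b\sin^{1/c_0}\theta$. Hence
$$a\geq \frac1{C_0}\int_0^\pi u\,d\theta\geq cb,$$
and the estimates of Lemma \ref{scale} hold uniformly for all $t<0$. Along some sequence $\Lambda_j\to\infty$, the rescaled solutions $\Lambda_j^{-1}M_{\Lambda_j^{1+\alpha}t}$ then converge smoothly to a solution with the same bounds on $q$, which shrinks to the origin at $t=0$.

Fix $0<\varepsilon<\frac2{\alpha-1}$. By Theorem \ref{round}, the limit satisfies $|q-1|<\varepsilon$ at some time $t_\varepsilon<0$. So $M_t$ satisfies the same inequality at the times $\Lambda_j^{1+\alpha}t_\varepsilon\to-\infty$, for $j$ large. By Lemma \ref{ratio}, $|q-1|\leq\varepsilon$ at all times. Since $\varepsilon$ is arbitrary, $M_t$ is totally umbilical.
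\end{proof}

Our last result needs no symmetry. It applies, for instance, to $H^\alpha$ for every $\alpha>1$. Recall that our solutions are smooth and strictly convex; generalised solutions with flat sides are not excluded.

\begin{thm}\label{slab}
Suppose that $f_0=\lim_{\varepsilon\to0^+}f(1,\varepsilon,\dots,\varepsilon)$ is positive. Then no ancient solution of \eqref{flow} is contained in a fixed slab.
\end{thm}
\begin{proof}
Suppose that $K_t\subset\{|z|\leq1\}$ for all $t<0$. After a translation in $y$, we may assume that $K_{-1}$ meets the $z$-axis. If $\lambda_{\max}$ is the largest principal curvature, then $f_0\lambda_{\max}^\alpha\leq F\leq\lambda_{\max}^\alpha$.

We first show that the solution spreads linearly as $t\to-\infty$. Fix a unit vector $e\in\mathbb{R}^n$ and let $\sigma(\theta,t)=s\big((e\sin\theta,\cos\theta),t\big)$ for $\theta\in[0,\pi]$. The function $\rho=\sigma''+\sigma$ is a diagonal entry of $\mathfrak{r}$, so $\rho\geq1/\lambda_{\max}$ and $F\geq f_0\rho^{-\alpha}$. Moreover
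$$\frac12\int_0^\pi\rho\sin\theta\,d\theta=\frac{\sigma(0,t)+\sigma(\pi,t)}2\leq1 .$$
By Jensen's inequality, $\frac{d}{dt}\,\frac12\int_0^\pi\sigma\sin\theta\,d\theta\leq-f_0$. For $t\leq-1$ we have $-1\leq\sigma\leq s((e,0),t)+1$, and therefore
\begin{equation}\label{spread}
s((e,0),t)\geq f_0|t|-C,
\end{equation}
with $C$ independent of $e$. Writing $\nu=(\hat\nu,\nu_z)$, we deduce that $s(\nu,t_0)\geq(f_0|t_0|-C)|\hat\nu|-1$. We let $t_0\to-\infty$ in Lemma \ref{lower} and obtain, at every point and time,
\begin{equation}\label{cone}
\lambda_{\max}^\alpha\geq F\geq\frac{f_0}{1+\alpha}\,|\hat\nu| .
\end{equation}

Let $\ell$ be large. By \eqref{spread}, for $t$ sufficiently negative the lower part of $M_t$ contains the graph of a smooth function $U$ on $\{|y|\leq\ell\}$, with $|U|\leq1$ and positive definite Hessian. Set
$$W(y)=3\,(|y|/\ell)^p,\qquad p=2+\frac1{\alpha-1}.$$
The function $U-W$ is at least $-1$ at the centre and at most $-2$ on the boundary, so it has an interior maximum point $y_0$. There $\nabla U=\nabla W$ and $0<\nabla^2U\leq\nabla^2W$, which forces $y_0\neq0$. For $\ell\geq3p$ we have $|\nabla W|\leq1$, and so at this point
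$$\lambda_{\max}\leq3p(p-1)\,\ell^{-p}|y_0|^{p-2},\qquad |\hat\nu|\geq\frac{3p}{\sqrt2}\,\ell^{-p}|y_0|^{p-1}.$$
Since $\alpha(p-2)=p-1$, the powers of $|y_0|$ cancel in \eqref{cone}. We are left with $\ell^{-\alpha p}\geq c\,\ell^{-p}$, where $c>0$ does not depend on $\ell$. As $\alpha>1$, this is impossible for large $\ell$.
\end{proof}

\end{document}
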